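# Exact formation thresholds of Feshbach molecules with artificial spin-orbit coupling and Zeeman fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form the three-dimensional bound-state problem of two spin-1/2 fermions with zero-range s-wave interactions and equal Rashba and Dresselhaus (ERD) couplings, for all Raman intensities, detunings and center-of-mass momenta. We prove that a molecule exists at some momentum if and only if the inverse scattering length exceeds an elementary function of the Raman intensity, whatever the detuning. The momenta that support a molecule can form disconnected intervals. For arbitrary Rashba-Dresselhaus mixtures in two and three dimensions, we determine all Zeeman fields and momenta at which every attraction binds. In two dimensions we also find momenta at which the binding energy of an anisotropic mixture is algebraic, rather than exponentially small, in the coupling.

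---

Spin-orbit coupling ties the spin of a particle to its motion, with consequences that range from atomic fine structure to topological insulators [1]. In ultra-cold atoms it can be engineered with Raman lasers. The ERD form was realized first for bosons [2] and then for fermions [3], and a two-dimensional form followed [4]. Experiments with $^{40}$K showed that Raman dressing displaces a Feshbach resonance [5] and can be used to produce molecules [6].

On the theoretical side, Kurkcuoglu and Sá de Melo [7] derived the bound-state equation for any Rashba-Dresselhaus mixture with Zeeman fields. They gave a necessary condition for binding and obtained the ERD thresholds numerically. Closely related studies are those of Dong, Jiang, Hu and Pu [8], of Zhang, Deng and Zhang [9], and of Shenoy [10], who found that with detuning the deepest bound state occurs at nonzero center-of-mass (CM) momentum. In these calculations ERD molecules appear only at positive scattering length and over a limited range of momenta.

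Analytical results are available in special situations. They include zero Zeeman field in three [11] and two [12] dimensions, Rashba coupling with a perpendicular field at zero momentum [12,13], and scattering in one dimension [14]. Ebling, Zülicke and Brand [15] obtained closed forms in two dimensions at zero momentum and treated finite momentum numerically. To our knowledge, the three-dimensional ERD problem with Raman coupling has not been solved in closed form, and the conditions for binding at arbitrarily weak attraction are known only in particular cases. We settle both questions here.

We use the model of Ref. [7], in which each fermion has the Hamiltonian
$$
H_j=\tfrac12\mathbf k_j^2-(\Lambda\mathbf k_j+\mathbf h)\cdot\boldsymbol\sigma_j,\qquad 
\Lambda\mathbf k=\eta k_y\mathbf e_x+k_x\mathbf e_y. \tag{1}
$$
Our units are $\hbar=m=v=1$, where $v=v_R+v_D$ is the sum of the Rashba and Dresselhaus amplitudes $v_R,v_D\ge0$. Momenta are thus measured in $mv$ and energies in $mv^2$. The parameter $\eta=(v_D-v_R)/v$ vanishes for ERD coupling, while $\eta^2=1$ for pure Rashba or Dresselhaus coupling. In a Raman setup the Zeeman field has components $h_y=-\delta/2$ and $h_z=-\Omega_R/2$, with detuning $\delta$ and Raman intensity $\Omega_R$.

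The interaction has zero range and acts on the singlet. It is specified by the scattering length $a_s$ in three dimensions (3D) and by the bare binding energy $E_0>0$ in two dimensions (2D). By a molecule we mean an eigenstate strictly below the two-particle continuum at the same CM momentum $\mathbf K$.

Let $\mathbf k$ be the relative momentum and write the energy as $E=K^2/4-\varepsilon$. Then
$$
H_1+H_2-E=2w-\mathbf b\cdot(\boldsymbol\sigma_1+\boldsymbol\sigma_2)-\mathbf q\cdot(\boldsymbol\sigma_1-\boldsymbol\sigma_2), \tag{2}
$$
where $2w=k^2+\varepsilon$, $\mathbf q=\Lambda\mathbf k$ and $\mathbf b=\mathbf h+\Lambda\mathbf K/2$. As is well known [8,15], the Zeeman field and the CM momentum enter the relative motion only through $\mathbf b$. We write $b=|\mathbf b|$.

The last term in Eq. (2) connects the singlet to the Cartesian triplet states with amplitudes $-2q_i$, and has no matrix elements within the triplet. The middle term vanishes on the singlet and on the triplet state along $\mathbf b$, and equals $\pm2b$ on the other two. Eliminating the triplet gives the singlet element $G$ of the inverse of Eq. (2), in agreement with Refs. [8,12,15]. We write it as
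$$
G=\frac{1}{2w\,[1-\mathbf k\cdot N(w)\mathbf k]},\qquad
\mathbf k\cdot N\mathbf k=\frac{q_\parallel^2}{w^2}+\frac{q_\perp^2}{w^2-b^2}, \tag{3}
$$
where the components of $\mathbf q$ refer to the direction of $\mathbf b$. The matrix $N$ acts in the $k_xk_y$ plane and is given by
$$
N(w)=\frac{M-\mathbf u\mathbf u^T/w^2}{w^2-b^2},\qquad M=\mathrm{diag}(1,\eta^2),\qquad \mathbf u=(b_y,\eta b_x).
$$
The renormalized bound-state equations [7] are $1/a_s=F_3(\varepsilon)$ and $\ln E_0=F_2(\varepsilon)$, with
$$
F_3=-4\pi\!\int\!\frac{d^3k}{(2\pi)^3}\Big[G-\frac1{k^2}\Big],\qquad
F_2=-4\pi\!\int\!\frac{d^2k}{(2\pi)^2}\Big[G-\frac1{k^2+1}\Big]. \tag{4}
$$

We first locate the continuum. The lowest two-particle helicity band, measured from $K^2/4$, is $k^2-|\mathbf b+\mathbf q|-|\mathbf b-\mathbf q|$. It lies above $-\varepsilon$ exactly when $\varepsilon>2b$ and, for every $\mathbf k$, the vector $\mathbf q$ is inside the ellipsoid with foci $\pm\mathbf b$ and major semi-axis $w$. The latter condition is $\mathbf k\cdot N\mathbf k<1$. If $\lambda(w)$ is the largest eigenvalue of $N(w)$, the continuum edge is therefore at
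$$
\varepsilon_{th}=\max\Big\{2b,\ \sup_{w>b}\,[\,2w-1/\lambda(w)\,]\Big\}. \tag{5}
$$

Define $Z(w)=1-(2w-\varepsilon)N(w)$. For $\varepsilon\ge\varepsilon_{th}$ and $w>\varepsilon/2$, its eigenvalues satisfy $0\le z_1\le z_2\le1$. Adding and subtracting $1/(2w)$ in Eq. (4), and using $w$ as the radial variable, gives
$$
F_3=\sqrt\varepsilon-\frac1\pi\int_{\varepsilon/2}^\infty\! dw\,\frac{\sqrt{2w-\varepsilon}}{w}\left[\Big\langle\frac1{z_1n_1^2+z_2n_2^2+n_3^2}\Big\rangle-1\right], \tag{6}
$$
$$
F_2=\ln\varepsilon-\int_{\varepsilon/2}^\infty\frac{dw}{w}\left[\frac1{\sqrt{\det Z}}-1\right], \tag{7}
$$
where $\langle\cdot\rangle$ is the average over unit vectors $\mathbf n$. The square brackets are $O(1/w)$ at large $w$, so both integrals tend to zero as $\varepsilon\to\infty$.

Since $G$ is a diagonal element of a resolvent, it decreases strictly with $\varepsilon$. Hence $F_2$ and $F_3$ increase strictly to $+\infty$. There is at most one molecule for each $\mathbf K$, and it exists if and only if
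$$
1/a_s>F_3(\varepsilon_{th})\equiv 1/a_{s,th}\quad\text{(3D)},\qquad \ln E_0>F_2(\varepsilon_{th})\quad\text{(2D)}. \tag{8}
$$
By monotone convergence, the threshold values are given by Eqs. (6) and (7) at $\varepsilon=\varepsilon_{th}$. Every attraction binds precisely when the relevant value is $-\infty$, and we now determine when this happens.

In 2D the answer is encoded in the quartic $\Pi(w)=w^2(w+b)^2\det Z|_{\varepsilon=2b}$, which is
$$
\Pi(w)=w^2(w+b-2)(w+b-2\eta^2)+2b_y^2(w+b-2\eta^2)+2\eta^2b_x^2(w+b-2). \tag{9}
$$
Suppose that $\Pi$ has a zero with $w>b$. At that zero $2w-1/\lambda\ge2b$. This function is always less than $2w$ and tends to $-\infty$ at large $w$. Its supremum is therefore attained at some $w_0>b$ and equals $\varepsilon_{th}$. At $\varepsilon=\varepsilon_{th}$, the nonnegative rational function $\det Z$ vanishes at the interior point $w_0>\varepsilon_{th}/2$. The zero is at least double, and the integral in Eq. (7) diverges.

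Suppose instead that $\Pi$ has no such zero, which requires $b>0$. Then $Z|_{\varepsilon=2b}$ is nonsingular for $w>b$ and tends to the identity, so it is positive and $\varepsilon_{th}=2b$. The only possible singularity in Eq. (7) is at $w=b$, and it is integrable unless $\Pi$ has a multiple zero there. Thus, *in 2D, every attraction produces a molecule if and only if $\Pi$ has a real zero larger than $b$ or a multiple zero at $b$.*

In 3D, a zero of $z_1$ alone is not enough. For $0<s<1/2$ we have
$$
z_1n_1^2+z_2n_2^2+n_3^2\ge(z_1n_1^2)^s(z_2n_2^2n_3^2)^{(1-s)/2},
$$
so the average in Eq. (6) is at most a constant times $z_1^{-s}z_2^{-(1-s)/2}$. Since $z_1\ge\det Z$ vanishes only to finite order, a small $s$ shows that the integral converges wherever $z_2>0$.

The lower endpoint is also harmless. If $\varepsilon_{th}>2b$, then $Z=1$ there. If $\varepsilon_{th}=2b$, then $b>0$ and
$$
z_2\ge\tfrac12\mathrm{tr}\,Z=\frac{w^3+(b-1-\eta^2)w^2+u^2}{w^2(w+b)}.
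$$
The numerator has no linear term, so it cannot equal $(w-b)^3$. Hence $z_2$ vanishes at most quadratically at $b$, while $z_1$ vanishes at most to fourth order by Eq. (9). The integrand is $O[(w-b)^{-1/2-3s}]$, which is integrable for $s<1/6$.

A divergence therefore requires $Z(w_0)=0$ at an interior point, and positivity of $Z$ then forces $Z'(w_0)=0$. The first condition makes $M-\mathbf u\mathbf u^T/w_0^2$ a multiple of the identity. The second then does the same for $\mathbf u\mathbf u^T$, whose rank is at most one. It follows that $\mathbf u=0$, $\eta^2=1$ and $w_0=1>b$.

Conversely, in that case $\varepsilon_{th}=1+b^2$ and $z_1=z_2=(w-1)^2/(w^2-b^2)$. The average in Eq. (6) is at least $\pi/(4\sqrt{z_1})$, and the integral diverges. Thus, *in 3D, a molecule exists for every scattering length if and only if the coupling is pure Rashba or pure Dresselhaus, $b_x=b_y=0$, and $|h_z|<mv^2$.* Binding in this case is known [11,13]. The argument shows that there is no other case.

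The 2D singularity can be much stronger than logarithmic even for an anisotropic mixture. Take $1/3<\eta^2<1$ and
$$
b_x^2=\frac{(1-\eta^2)^3}{4\eta^2},\qquad b_y^2=\eta^2(1-\eta^2),\qquad b_z=0. \tag{10}
$$
With no Zeeman field, these values correspond to four CM momenta. For $b_z=0$ we have
$$
Q(w)\equiv w^2(w^2-b^2)\det Z=w^2(w^2-b^2)-(2w-\varepsilon)[(1+\eta^2)w^2-u^2]+\eta^2(2w-\varepsilon)^2 .
$$
Put $w_0=(1+\eta^2)/2$ and $\varepsilon=w_0^2/\eta^2$. Comparison of coefficients gives $Q=(w-w_0)^4$. Moreover $2w_0>\varepsilon$, and $w_0^2-b^2=(3\eta^2-1)(2\eta^4-\eta^2+1)/(4\eta^2)$ is positive.

The matrix $Z(w_0)$ has a nonzero off-diagonal element, so only one eigenvalue vanishes there. By continuity from large $w$, we have $Z\ge0$ for all $w>b$. Since $\lambda\to\infty$ as $w\to b$, Eq. (5) shows that this $\varepsilon$ is $\varepsilon_{th}$.

For a small binding energy $E_b=\varepsilon-\varepsilon_{th}$, we find $Q\simeq(w-w_0)^4+w_0(1-\eta^2)^2E_b$ near $w_0$. Rescaling $w-w_0$ in Eq. (7) and using $\int_{-\infty}^\infty dt/\sqrt{1+t^4}=\Gamma(1/4)^2/(2\sqrt\pi)$ yields
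$$
E_b\sim\frac{\Gamma(1/4)^8\,(w_0^2-b^2)^2}{16\pi^2\,w_0\,(1-\eta^2)^2}\;\frac1{\ln^4(1/E_0)}\qquad(E_0\to0). \tag{11}
$$
The binding energy of this moving pair is of fourth order in the coupling $1/\ln(1/E_0)$. For the same pair at rest it is exponentially small [12].

We now turn to the experimentally important ERD case $\eta=0$ in 3D. It depends on two numbers,
$$
\beta=|h_y+K_x/2|,\qquad c=|h_z|,\qquad b^2=\beta^2+c^2 .
$$
For counter-propagating beams $v=k_R/m$ and $c=\Omega_R/(4E_R)$, where $k_R$ and $E_R=k_R^2/2m$ are the recoil momentum and energy. We first assume $\beta,c>0$.

Because $G$ depends on $k_y^2+k_z^2$ and $\varepsilon$ only through their sum, Eq. (4) gives $F_3'(\varepsilon)=\int dk_x\,G/(2\pi)$, evaluated at $k_y=k_z=0$. On this line $G=w(w^2-b^2)/[2P(w)]$, where
$$
P(w)=w^2(w^2-b^2)-(2w-\varepsilon)(w^2-\beta^2). \tag{12}
$$
Let $w_1,\dots,w_4$ be the zeros of $P$ for $\varepsilon>\varepsilon_{th}$. Equation (5) gives $P>0$ for $w>b$. Since $\varepsilon>2b$, inspection gives $P>0$ at $w=b$ and for $w\le-b$, and $P<0$ for $|w|\le\beta$. All real zeros therefore satisfy $\beta<|w_j|<b$.

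For large $\varepsilon$, two zeros approach $\pm\beta$ and the others are $1\pm i\sqrt\varepsilon+o(1)$. In particular, the zeros are simple except at finitely many $\varepsilon$. We close the $k_x$ contour around the poles $p_j=\sqrt{2w_j-\varepsilon}$ with $\mathrm{Im}\,p_j>0$. Using $P(w_j)=0$ and $dw_j/d\varepsilon=-(w_j^2-\beta^2)/P'(w_j)$, we find
$$
F_3'=\frac i2\sum_j\frac{w_j(w_j^2-b^2)}{p_jP'(w_j)}=-\frac i2\sum_j\frac{p_j}{w_j}\frac{dw_j}{d\varepsilon}. \tag{13}
$$

The key point is that $(p_j/w_j)^2=(w_j^2-b^2)/(w_j^2-\beta^2)$ has no explicit dependence on $\varepsilon$, so Eq. (13) is a total derivative. In the upper half-plane, define
$$
y(w)=\sqrt{\frac{w^2-b^2}{w^2-\beta^2}},\quad \mathrm{Re}\,y>0,\qquad \Phi(w)=\mathrm{Im}\int_\beta^w y(t)\,dt. \tag{14}
$$
The integral is an incomplete elliptic integral of the second kind. We extend $\Phi$ continuously to the real axis, and by $\Phi(\bar w)=\Phi(w)$ to the whole plane. Then $\Phi(w)=\Phi(b)$ for real $w\ge b$, and
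$$
\Phi(\pm\beta\cosh\alpha)=\int_0^\alpha\sqrt{c^2-\beta^2\sinh^2t}\;dt\qquad(0\le\beta\sinh\alpha\le c). \tag{15}
$$

The branches in Eqs. (13) and (14) agree. If $\mathrm{Im}\,w_j>0$, then $\tfrac12\arg w_j<\arg p_j<\pi/2$, so $\mathrm{Re}(p_j/w_j)>0$ and $p_j/w_j=y(w_j)$. The conjugate zero contributes the complex conjugate term to Eq. (13). For a real zero, $p_j/w_j=i|y|\,\mathrm{sgn}\,w_j=y(w_j+i0)$.

Hence $F_3'=\tfrac12\,d[\sum_j\Phi(w_j)]/d\varepsilon$, and continuity carries the integrated relation across the exceptional values of $\varepsilon$. As $\varepsilon\to\infty$ we have $F_3-\sqrt\varepsilon\to0$. Also $\Phi(\pm\beta)=0$, and $\Phi(w)=\Phi(b)+|\mathrm{Im}\,w|+O(1/|w|)$ for large $|w|$. These limits fix the integration constant, and *the exact bound-state equation for all fields and momenta is*
$$
\boxed{\ \frac1{a_s}=\frac12\sum_{j=1}^4\Phi(w_j)-\Phi(b).\ } \tag{16}
$$

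The simplest case is $\beta=0$, which includes zero detuning with $\mathbf K=0$. Take $\varepsilon>1+c^2$ and let $\beta\to0$. Two zeros behave as $\pm\beta\cosh\alpha$ with $\tanh\alpha=c/\sqrt\varepsilon$. By Eq. (15), they contribute $c\,\mathrm{artanh}(c/\sqrt\varepsilon)$ to Eq. (16).

The other two zeros tend to $w=1+i\sqrt{\varepsilon-1-c^2}$ and its conjugate. Together with $-\Phi(b)$ they contribute $\mathrm{Im}[p-c\arctan(p/c)]$, where $p=\sqrt{w^2-c^2}=\sqrt{2w-\varepsilon}$. Here
$$
|p|^2=R\equiv\sqrt{\varepsilon^2-4c^2},\qquad \mathrm{Im}\,p=\kappa\equiv\sqrt{(R+\varepsilon-2)/2},\qquad |p^2+c^2|=\varepsilon-c^2 .
$$
Since $\mathrm{Im}\arctan(p/c)=\tfrac12\ln|(p+ic)/(p-ic)|$, the result is elementary:
$$
\frac1{a_s}=\kappa+\frac c2\ln\frac{(\sqrt\varepsilon+c)^2}{R+2c\kappa+c^2}. \tag{17}
$$

Both this expression and $F_3$ are analytic for $\varepsilon>\varepsilon_{th}$, so Eq. (17) holds down to the continuum edge. By Eq. (5), the edge is $\varepsilon_{th}=1+c^2$ for $c\le1$ and $\varepsilon_{th}=2c$ for $c\ge1$. At $c=0$ we recover the known result $\varepsilon=1+1/a_s^2$ [7]. Evaluating Eq. (17) at the edge gives $1/a_{s,th}=T(c)$, where
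$$
T(c)=\begin{cases}
c\,\mathrm{arsinh}\,c, & c\le1,\\[6pt]
\sqrt{c-1}+c\ln\dfrac{\sqrt c+\sqrt2}{1+\sqrt{c-1}}, & c\ge1 .
\end{cases} \tag{18}
$$
This function is positive for $c>0$. At $\Omega_R=4E_R$ the threshold is exactly $1/(k_Ra_{s,th})=\ln(1+\sqrt2)$. The quadratic onset reported in Ref. [7] is $T\simeq c^2$. The nearly linear rise seen there at intermediate fields crosses over to $T\simeq\sqrt{2c}$.

For $\beta>0$ there are two regimes. At $\varepsilon=2b$ we have $P=(w-b)C(w)$, with $C(w)=w^2(w+b-2)+2\beta^2$. We call regime I the set of parameters for which $C(w)\le0$ for some $w\ge b$, and regime II its complement. Minimizing the cubic shows that regime I is
$$
27\beta^2\le2(2-b)^3\ \ \text{if } b\le\tfrac45,\qquad \beta^2\le b^2(1-b)\ \ \text{if } b\ge\tfrac45 . \tag{19}
$$

In regime I, the polynomial $P$ at $\varepsilon=\varepsilon_{th}$ has a multiple zero $w_0\ge b$. If $C$ vanishes somewhere above $b$, this follows from the argument after Eq. (9). Otherwise $C(b)=0$, $\varepsilon_{th}=2b$ and $w_0=b$. We also have $P(\pm\beta)=-\beta^2c^2<0$, $P(-b)>0$, and $P\ge0$ on $[b,\infty)$. Therefore
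$$
P=(w-w_0)^2(w-\beta\cosh\alpha_+)(w+\beta\cosh\alpha_-),\qquad 0<\beta\sinh\alpha_\pm\le c .
$$

Write $\alpha_\pm=\theta\pm\phi$. Evaluating this product at $w=\pm\beta$ and taking square roots gives
$$
\sinh\theta\pm\sinh\phi=\frac{c}{w_0\mp\beta}. \tag{20}
$$
The zeros sum to 2, so $w_0+\beta\sinh\theta\sinh\phi=1$. These three relations give $w_0=1/\cosh^2\phi$ and
$$
\beta=\frac{\sinh\phi}{\sinh\theta\cosh^2\phi},\qquad c=\frac{\sinh^2\theta-\sinh^2\phi}{\sinh\theta\cosh^2\phi}. \tag{21}
$$
Using $\sinh^2\theta-\sinh^2\phi=\sinh\alpha_+\sinh\alpha_-$, the conditions $\beta\sinh\alpha_+\le c$ and $w_0\ge b$ become
$$
0<2\phi\le\theta,\qquad \sinh^2\theta-\sinh^2\phi\le1 . \tag{22}
$$
Together they imply $\sinh^2\phi\,(3+4\sinh^2\phi)\le1$, that is, $\cosh^2\phi\le5/4$.

Conversely, every pair $(\theta,\phi)$ obeying Eq. (22) describes a threshold. The product above then differs from $w^2(w^2-b^2)$ by a cubic with leading coefficient $-2$ that vanishes at $\pm\beta$, so it has the form of Eq. (12). It is nonnegative on $[b,\infty)$ and vanishes at $w_0$, so $\varepsilon=\varepsilon_{th}$.

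In Eq. (16) the double zero cancels $\Phi(b)$. Using Eq. (15), and reading $\varepsilon_{th}$ from $P(0)$, we obtain
$$
\frac1{a_{s,th}}=\frac12\int_{-\alpha_-}^{\alpha_+}\sqrt{c^2-\beta^2\sinh^2t}\;dt,\qquad
\varepsilon_{th}=\frac{\cosh\alpha_+\cosh\alpha_-}{\cosh^4\phi}. \tag{23}
$$

We now prove that this threshold exceeds $T(c)$. In regime I, Eq. (19) gives $c<1$, so $T(c)=c\,\mathrm{arsinh}\,c$. Set
$$
\mu_\pm=(\beta/c)^2\sinh^2\alpha_\pm=\sinh^2\phi/\sinh^2\alpha_\mp\le1 .
$$
Convexity gives $\sinh t/\sinh\alpha_\pm\le t/\alpha_\pm$ for $0\le t\le\alpha_\pm$. The function $\int_0^1\sqrt{1-\mu s^2}\,ds$ is concave in $\mu$, and equals $1$ at $\mu=0$ and $\pi/4$ at $\mu=1$. Hence
$$
\frac1{c\,a_{s,th}}\ge\theta-\frac{1-\pi/4}{2}\,(\alpha_+\mu_++\alpha_-\mu_-)\ge\theta-\frac{28}{9}\Big(1-\frac\pi4\Big)\frac{\sinh^2\phi}{\theta}. \tag{24}
$$
The last step uses $\sinh\alpha_\pm\ge\alpha_\pm$ and, with $r=\phi/\theta\le1/2$,
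$$
\frac{\alpha_+}{\alpha_-^2}+\frac{\alpha_-}{\alpha_+^2}=\frac{2+6r^2}{\theta(1-r^2)^2}\le\frac{56}{9\theta}.
$$
On the other hand, concavity of $\mathrm{arsinh}$ and Eq. (21) give
$$
\mathrm{arsinh}\,c\le\theta-\frac{\sinh\theta-c}{\cosh\theta}=\theta-\tanh^2\phi\,\coth\theta\le\theta-\frac45\,\frac{\sinh^2\phi}{\theta}. \tag{25}
$$
Since $\tfrac{28}{9}(1-\tfrac\pi4)<0.67<\tfrac45$, we conclude that $1/a_{s,th}>T(c)$ throughout regime I.

In regime II and on its boundary, $\varepsilon_{th}=2b$. Setting $w=b\xi$ in Eq. (6) gives
$$
\frac1{a_{s,th}}=\sqrt{2b}\left[1-\frac1\pi\int_1^\infty\! d\xi\,\frac{\sqrt{\xi-1}}{\xi}\Big(\frac{\mathrm{artanh}\,\rho}{\rho}-1\Big)\right],\qquad
\rho^2=\frac{2[1-\beta^2/(b\xi)^2]}{b(\xi+1)}. \tag{26}
$$
The condition $C\ge0$ is equivalent to $\rho\le1$. At fixed $c>0$, both $b$ and $\beta/b$ increase with $\beta$, so $\rho$ decreases for every $\xi$. Regime II with its boundary is therefore a half-line $\beta\ge\beta_*(c)$, on which the square bracket increases.

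At $\beta_*$ the threshold is at least $T(c)>0$. This follows from Eqs. (24) and (25) if $\beta_*>0$, and from Eq. (18) if $\beta_*=0$. The bracket is thus positive, and $1/a_{s,th}$ increases strictly and without bound for $\beta\ge\beta_*$. This proves $1/a_{s,th}>T(c)$ for all $\beta,c>0$.

Finally, we consider the dependence on CM momentum. Any detuning can be compensated by choosing $K_x$ so that $\beta=0$. Restoring units, we have shown that *for any detuning and any $h_z\ne0$, an ERD Feshbach molecule exists at some CM momentum if and only if*
$$
\boxed{\ \frac1{mv\,a_s}>T\!\left(\frac{|h_z|}{mv^2}\right).\ } \tag{27}
$$
*The first molecule appears exactly at $K_x=-2h_y/v$.* In particular, no choice of fields and momentum gives an ERD molecule at unitarity or at negative scattering length. The allowed values of $K_x$ form a bounded set that is symmetric about $-2h_y/v$. The asymmetric ranges found in Ref. [7] are therefore rigid translations of the range at zero detuning.

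This set need not be an interval. Fix $0<\beta<1/2$ and let $c\to0$, which places the system in regime I. Since $w_0\ge4/5$, Eq. (20) gives $\theta,\phi\to0$, so $w_0\to1$ and $\alpha_\pm\sim c/(1\mp\beta)$. Equation (23) then yields
$$
\lim_{c\to0}\frac1{c^2a_{s,th}}=f(\beta)\equiv\frac1{2\beta}\int_{-\beta/(1+\beta)}^{\beta/(1-\beta)}\sqrt{1-s^2}\,ds, \tag{28}
$$
while Eq. (18) gives the limit $1$ at $\beta=0$. At the other end of the range,
$$
f(\tfrac12)>\frac\pi4+\frac{\sqrt8}{9}>1,\qquad f'(\tfrac12)=-2f(\tfrac12)+\frac{4\sqrt8}{27}<0 .
$$
There are thus $0<\beta_1<\beta_2<1/2$ with $f(\beta_1)>f(\beta_2)>1$. Fix $1/(c^2a_s)$ between these two values and take $c$ small enough. A molecule then exists at $\beta=0$ and at $\beta=\beta_2$, but not at $\beta=\beta_1$. By symmetry, *the momenta $K_x$ that support a molecule form at least three disjoint intervals.* The effect is narrow in scattering length: $f(0.45)\approx1.13$, while $f(1/2)\approx1.11$.

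In summary, for every Rashba-Dresselhaus mixture in the zero-range model, we have found necessary and sufficient algebraic conditions for binding at arbitrarily weak attraction in 2D and 3D. We have also identified moving pairs in 2D whose binding energy is of fourth order in the coupling. For general mixtures the finite thresholds remain the integrals in Eqs. (6) and (7). For ERD coupling in 3D, Eq. (16) determines the molecular energy at all fields and momenta, and Eq. (27) is the sharp condition for a molecule to exist. At weak Raman coupling and suitable scattering length, a molecule dissociates as its momentum is increased and then binds again.

---

[1] M. Z. Hasan and C. L. Kane, Rev. Mod. Phys. **82**, 3045 (2010).

[2] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[3] P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012); L. W. Cheuk *et al.*, Phys. Rev. Lett. **109**, 095302 (2012).

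[4] L. Huang *et al.*, Nat. Phys. **12**, 540 (2016).

[5] R. A. Williams, M. C. Beeler, L. J. LeBlanc, K. Jiménez-García, and I. B. Spielman, Phys. Rev. Lett. **111**, 095301 (2013).

[6] Z. Fu *et al.*, Nat. Phys. **10**, 110 (2014).

[7] D. M. Kurkcuoglu and C. A. R. Sá de Melo, arXiv:1306.1964; Phys. Rev. A **93**, 023611 (2016).

[8] L. Dong, L. Jiang, H. Hu, and H. Pu, Phys. Rev. A **87**, 043616 (2013).

[9] L. Zhang, Y. Deng, and P. Zhang, arXiv:1211.6919.

[10] V. B. Shenoy, Phys. Rev. A **88**, 033609 (2013).

[11] J. P. Vyasanakere and V. B. Shenoy, Phys. Rev. B **83**, 094515 (2011).

[12] S. Takei, C.-H. Lin, B. M. Anderson, and V. Galitski, Phys. Rev. A **85**, 023626 (2012).

[13] L. Jiang, X.-J. Liu, H. Hu, and H. Pu, Phys. Rev. A **84**, 063618 (2011).

[14] S.-J. Wang and C. H. Greene, arXiv:1610.00190.

[15] U. Ebling, U. Zülicke, and J. Brand, SciPost Phys. **12**, 167 (2022).
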